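\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\FD}{\mathrm{SUGAR}_{\mathrm{FD}}}
\newcommand{\MC}{\mathrm{SUGAR}_{\mathrm{FDMC}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\nrm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dotp}[2]{\langle #1,#2\rangle}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Prox}{Prox}

\title{Consistency and optimal finite-difference step for the\\
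Stein Unbiased GrAdient estimator of the Risk (SUGAR)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The SUGAR of Deledalle, Vaiter, Fadili and Peyr\'e estimates, from $P$ Gaussian observations, the gradient of the risk of a non-smooth recovery method with respect to its parameters. It depends on a finite-difference step $\epsilon$. Its consistency was established for soft-thresholding, and the choice of $\epsilon$ in other cases was left open. We answer this question for all algorithms made of a bounded number of bounded linear operators and (block) soft-thresholdings. With $\epsilon=\sigma P^{-\alpha}$, the worst-case normalized error of the Monte-Carlo SUGAR, in mean square over the parameters, is $P^{-\gamma+o(1)}$ where $\gamma=\min\{2\alpha/3,1/6,(1-\alpha)/2\}$. No estimator improves on $P^{-1/6}$. SUGAR is thus consistent for $0<\alpha<1$, and it attains the minimax exponent exactly when $1/4\le\alpha\le2/3$. We also find the exponent of the deterministic SUGAR. Consistency extends, for $0<\alpha<1/2$, to algorithms that threshold singular values and to Lipschitz paths of fixed points. In contrast, the Lipschitz assumptions that give asymptotic unbiasedness do not give consistency: we construct a lasso problem that satisfies them and whose risk gradient has no consistent estimator.
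\end{abstract}

\section{Introduction}

We observe a signal $x_0\in\RR^N$ through a linear operator $\Phi$ and additive noise,
\[
Y=\mu_0+W\quad\text{with}\quad \mu_0=\Phi x_0\in\RR^P,\quad W\sim\mathcal N(0,\sigma^2\Id_P).
\]
A recovery method returns an estimate $x(y,\theta)$ that depends on continuous parameters $\theta$, and we write $\mu(y,\theta)=\Phi x(y,\theta)$. Two kinds of methods are of interest here.
\begin{itemize}[leftmargin=*]
\item The estimate is the output of a given number of iterations of a proximal splitting algorithm, such as those of \cite{GFB,CP}.
\item The estimate is an exact minimizer of a variational problem, such as the lasso.
\end{itemize}
In both cases one would like to select $\theta$ by minimizing the risk
\[
R(\theta)=\EE\norm{A(\mu(Y,\theta)-\mu_0)}^2,
\]
where $A$ is a given matrix. The Stein Unbiased Risk Estimator (SURE) \cite{Stein} estimates $R(\theta)$ without knowledge of $\mu_0$, but for non-smooth methods it has jumps in $\theta$. Deledalle, Vaiter, Fadili and Peyr\'e \cite{DVFP} proposed to differentiate instead its finite-difference approximation \cite{Ye,Ramani}, and to pass the result, called SUGAR, to a quasi-Newton method.

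They proved that SUGAR is asymptotically unbiased when $\mu$ is Lipschitz in both arguments, and that it is consistent when $\mu$ is soft-thresholding. By analogy with this last case, they recommended for iterative algorithms a step $\epsilon=C\sigma/P^\alpha$ with $0<\alpha<1$, and used $\alpha=0.3$. Their conclusion asks for a choice of step that guarantees consistency or optimality beyond soft-thresholding. The difficulty is that SUGAR is a discontinuous function of $y$ which, in general, is not a sum of independent terms.

\subsection*{Contributions}
Our main contribution (Section~\ref{sec:scheme}) answers this question for iterative schemes built from linear operators and (block) soft-thresholdings. For every $\alpha>0$ we find the exact exponent of the worst-case error of both versions of SUGAR, and we find the minimax exponent over all estimators. The Monte-Carlo version is consistent on the whole range $0<\alpha<1$, and $\alpha=0.3$ attains the minimax exponent. No randomness or incoherence is required of the linear operators, and no sparsity is required of the signal. We also prove consistency, without a rate, for schemes that threshold singular values and for a class of exact minimizers.

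These results rest on a non-asymptotic bound valid for every Lipschitz estimator (Section~\ref{sec:general}). It involves the modulus of continuity in $\theta$, in mean square, of the Jacobians of $\mu$. Such an extra quantity cannot be avoided: we show that under the Lipschitz assumptions alone no estimator of the risk gradient is consistent, even for the lasso.

Section~\ref{sec:examples} applies the results to the three algorithms used in the experiments of \cite{DVFP}. All proofs are deferred to the appendix.

\section{Overview on Risk Gradient Estimation}

\subsection{Finite-Difference and Monte-Carlo SUGAR}

By rescaling, we assume $\sigma=1$ and $\norm A\le1$. Thus $\epsilon$ stands for $\epsilon/\sigma$. Each coordinate of SUGAR is the SUGAR of the one-parameter family obtained by freezing the other parameters. We therefore take $\theta\in[0,1]$. Our upper bounds extend to a box of parameters, coordinate by coordinate, by integrating over the frozen ones.

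Let $\partial_1\mu$ and $\partial_2\mu$ be the weak Jacobians with respect to $y$ and $\theta$, and let $f=A^*\!A\,\partial_2\mu$. Omitting the argument $\theta$, the two estimators of $R'(\theta)$ introduced in \cite{DVFP} are
\begin{align*}
\FD&=2\dotp{f(Y)}{\mu(Y)-Y}+\frac2\epsilon\sum_{i=1}^P\big(f_i(Y+\epsilon e_i)-f_i(Y)\big),\\
\MC&=2\dotp{f(Y)}{\mu(Y)-Y}+\frac2\epsilon\dotp{f(Y+\epsilon\Delta)-f(Y)}{\Delta}.
\end{align*}
Here $(e_i)$ is the canonical basis and $\Delta\sim\mathcal N(0,\Id_P)$ is independent of $Y$. The second version needs only two runs of the recovery method, and it is the one used in practice.

The risk is of order $P$. We measure the error of an estimator $\hat g$ of $R'$ by
\[
\Err(\hat g)=\frac1P\nrm{\hat g-R'},\quad\text{where}\quad\nrm{X}^2=\EE\int_0^1\norm{X(\theta)}^2d\theta .
\]
Inside $\nrm\cdot$, matrices carry the Frobenius norm $\norm\cdot_F$. We call $\hat g$ consistent if $\Err(\hat g)\to0$ as $P\to\infty$. Remark~\ref{rem:scope} explains why we average over $\theta$. In lower bounds, $\hat g$ may depend on $Y$, on the mapping $\mu$, on $A$ and on auxiliary randomness.

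\subsection{Known Guarantees}

Theorem~1 of \cite{DVFP} shows that the bias of $\FD$ tends to $0$ with $\epsilon$ in fixed dimension. Theorem~2 of \cite{DVFP} shows that, for soft-thresholding in the canonical basis, $(\FD-R')/P\to0$ in probability if $\epsilon\to0$ and $P\epsilon\to\infty$. Pascal et al.\ \cite{Pascal} proved asymptotic unbiasedness of the Monte-Carlo version, allowing correlated noise. Bertrand et al.\ \cite{Bertrand} use the same criterion to tune lasso-type models. Mousavi, Maleki and Baraniuk \cite{MMB} estimate the derivative of the soft-thresholding risk from SURE in order to tune approximate message passing. We know of no earlier consistency theorem for SUGAR that covers non-separable estimators.

More is known about estimating the risk itself. Bellec and Zhang \cite{BZ} control the fluctuations of SURE. We use their second-order Stein inequality: if $H:\RR^P\to\RR^P$ is locally Lipschitz and the right-hand side is finite, then
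\begin{equation}\label{eq:sos}
\EE\big(\dotp{W}{H(W)}-\dv H(W)\big)^2\le\EE\norm{H(W)}^2+\EE\norm{\partial H(W)}_F^2 .
\end{equation}
Bounds on SURE that are uniform over a parametrized family appear in \cite{Barnhard}. Oliveira, Lei and Tibshirani \cite{OLT}, following Tian \cite{Tian}, study randomized risk estimates through the independence of $W+\epsilon\Delta$ and $\Delta-\epsilon W$, a device that we also borrow. Inequality \eqref{eq:sos} does not apply directly to SUGAR, because $f$ has jumps.

\section{Risk Gradient Estimate Consistency}\label{sec:general}

\subsection{A Non-asymptotic Error Bound}

We make the following assumptions, for some $L\ge1$.
\begin{enumerate}[label={\bf(A.\arabic*)},leftmargin=*]
\item For every $\theta$, the mapping $y\mapsto\mu(y,\theta)$ is $L$-Lipschitz.
\item For every $\theta$, $\norm{\mu(\mu_0,\theta)-\mu_0}\le L\sqrt P$.
\item For every $y$, the mapping $\theta\mapsto\mu(y,\theta)$ is $L\sqrt P$-Lipschitz.
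\end{enumerate}

\begin{rem}[Discussion of the assumptions]
(A.1) and (A.3) are the assumptions of \cite{DVFP}, with constants that scale with $P$ as they do for soft-thresholding. Given (A.1), Assumption (A.2) ensures that $R/P$ is bounded. Up to a change of $L$, it follows from the condition $\mu(0,\theta)=0$ of \cite{DVFP} whenever $\norm{\mu_0}^2/P$ is bounded.
\end{rem}

Set $\mu(y,\theta)=\mu(y,1)$ for $\theta>1$. For $0<\tau\le1$ define
\begin{align*}
\omega_1(\tau)&=P^{-1/2}\sup_{1\le v\le2}\nrm{\partial_1\mu(\mu_0+vW,\cdot+\tau)-\partial_1\mu(\mu_0+vW,\cdot)},\\
\omega_2(\tau)&=P^{-1/2}\sup_{y}\sup_{0\le t\le\tau}\norm{\partial_2\mu(y,\cdot+t)-\partial_2\mu(y,\cdot)}_{L^2(0,1)},
\end{align*}
and $\omega=\omega_1+\omega_2$. We always have $\omega\le4L$.

\begin{thm}[Error of SUGAR]\label{thm:general}
Assume (A.1)--(A.3). For all $\epsilon,\tau\in(0,1]$,
\begin{align*}
\Err(\MC)&\le C\Big(\omega_2(\tau)+\frac{\epsilon^2+P^{-1/2}}{\tau}+\frac{\omega(\epsilon)}{\epsilon\sqrt P}\Big),\\
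\Err(\FD)&\le C\Big(\omega_2(\tau)+\frac{P^{-1/2}}{\tau}+\epsilon+\frac{\omega(\epsilon/\sqrt P)}{\epsilon}\Big),
\end{align*}
where $C$ depends only on $L$. Moreover $|\EE\,\FD-R'|\le2L\epsilon P$ for almost every $\theta$. This last bound requires only (A.3) and a finite risk.
\end{thm}

The last assertion is a quantitative form of the asymptotic unbiasedness proved in \cite{DVFP}. The first shows that $\MC$ is consistent for $P^{-1/2}\ll\epsilon\ll1$, provided that $\omega_2(\tau)$ is small for small $\tau$, uniformly in the dimension.

\subsection{A Lasso Problem with no Consistent Estimator}

Without this proviso, consistency may be out of reach for every step and every method.

\begin{thm}[Lipschitz assumptions are not sufficient]\label{thm:lasso}
There is $c>0$ such that, for all large $P$, there exist $\Phi\in\RR^{P\times N}$ with $N\le2P$ and $\norm\Phi=1$, and a finite set $\mathcal M$ of vectors of norm at most $6\sqrt P$, with the following properties. The lasso prediction
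\[
\mu(y,\theta)=\Phi x(y,\theta),\qquad x(y,\theta)\in\operatorname*{Argmin}_x\ \tfrac12\norm{y-\Phi x}^2+(1+\theta)\norm x_1,
\]
satisfies $\mu(0,\theta)=0$, and (A.1)--(A.3) hold with $L=5$ for each $\mu_0\in\mathcal M$. For $A=\Id$, every estimator $\hat g$ satisfies
\[
\max_{\mu_0\in\mathcal M}\EE\int_0^1\min\Big\{1,\frac{|\hat g(\theta)-R'(\theta)|}{P}\Big\}d\theta\ge c .
\]
\end{thm}

\section{SUGAR for an Iterative Scheme}\label{sec:scheme}

\subsection{Thresholding Schemes}

We describe iterative algorithms in terms of a single non-linearity, the absolute value.

\begin{defn}[Scheme]
Let $M\ge1$ be an integer. A \emph{layer} is a mapping between real separable Hilbert spaces of the form
\[
a\mapsto D_1a+D_2\,|D_3a+b|+b',
\]
where the $D_i$ are linear with $\norm{D_i}\le M$, and $b,b'$ are arbitrary. In a \emph{pointwise} layer, $|\cdot|$ is the pointwise absolute value on an $L^2$ space, for instance $\RR^n$. In a \emph{spectral} layer, $|U|=(U^2)^{1/2}$ on a space of symmetric matrices with the Frobenius norm. A \emph{scheme of complexity $M$} is a composition of at most $M$ layers. It is \emph{pointwise} if all its layers are. A scheme $T$ \emph{computes} $\mu$ if $\mu(y,\theta)=T(y,\sqrt P\theta)$ for all $y$ and all $\theta\in[0,1]$.
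\end{defn}

The dimensions of the intermediate spaces are unrestricted. Earlier variables can be carried along through $D_1$, and $u_+=(u+|u|)/2$ takes one layer. A vector of $n$ thresholds equal to $\theta$ is the image of $\sqrt P\theta$ under a linear map of norm $\sqrt{n/P}$.

Recall that block soft-thresholding acts on each block $u$ by $\ST_{1,2}(u,\lambda)=(1-\lambda/\norm u)_+u$. Soft-thresholding $\ST$ is the case of blocks of size one.

\begin{prop}\label{prop:prox}
There is an absolute constant $M$ such that, for non-negative thresholds:
\begin{enumerate}[label=(\roman*)]
\item $\ST$ and $\ST_{1,2}$, as functions of the data and of one threshold per block, are pointwise schemes of complexity $M$, whatever the number and sizes of the blocks. So is the Euclidean norm.
\item Soft-thresholding the singular values of $X\in\RR^{n_1\times n_2}$ at level $\lambda$ is a scheme of complexity $M$ in the variables $(X,\sqrt{n_1+n_2}\,\lambda)$.
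\end{enumerate}
\end{prop}

Bourdaud and Meyer \cite{BM} and Oswald \cite{Oswald} proved that $u\mapsto|u|$ is bounded on the $L^2$-based Sobolev and Besov spaces of order less than $3/2$. Our key observation is that squared estimates of this type add up over coordinates and are stable under bounded linear maps. They therefore pass through a scheme with no dependence on the dimension and no loss in the exponent.

\begin{prop}\label{prop:modulus}
If $\mu$ is computed by a pointwise scheme of complexity $M$, then $\omega(\tau)\le C\tau^\beta$ for every $0<\beta<1/2$, where $C$ depends only on $M$ and $\beta$.
\end{prop}

\subsection{Optimal Choice of the Step}

Let $\mathcal S_M$ be the set of problems $(\mu,\mu_0,A)$ in dimension $P$ such that (A.1)--(A.3) hold with $L=M$ and $\mu$ is computed by a pointwise scheme of complexity $M$. We can now state our main result.

\begin{thm}[Consistency and optimality of SUGAR]\label{thm:main}
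There are absolute constants $M_0$ and $c>0$ with the following property. Fix $M\ge M_0$, $c_0>0$ and $\alpha>0$, and take $\epsilon=c_0P^{-\alpha}$. Then, as $P\to\infty$,
\begin{align}
\sup_{\mathcal S_M}\Err(\MC)&=P^{-\min\{2\alpha/3,\ 1/6,\ (1-\alpha)/2\}+o(1)},\label{eq:mc}\\
\sup_{\mathcal S_M}\Err(\FD)&=P^{-\min\{\alpha,\ 1/4-\alpha/2\}+o(1)}.\label{eq:fd}
\end{align}
The first supremum tends to $0$ if and only if $\alpha<1$, and the second if and only if $\alpha<1/2$. Moreover, for all large $P$,
\begin{equation}\label{eq:minimax}
\inf_{\hat g}\sup_{\mathcal S_M}\Err(\hat g)\ge cP^{-1/6}.
\end{equation}
\end{thm}

Thus $\MC$ attains the minimax exponent $1/6$ exactly when $1/4\le\alpha\le2/3$, whereas $\FD$ attains it only at $\alpha=1/6$. The single random direction is both cheaper than the $P$ coordinate directions and more tolerant of small steps.

\begin{rem}[Scope of the theorem]\label{rem:scope}
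\leavevmode
\begin{enumerate}
\item Consistency over $\mathcal S_M$ at a prescribed value of $\theta$ is impossible for any estimator; see step 2 of the proof. This is why we average over $\theta$.
\item The condition $P\epsilon\to\infty$ of \cite[Theorem~2]{DVFP} for $\FD$ relies on thresholding in the canonical basis. Our lower bound for $\alpha\ge1/2$ uses a one-sided threshold in a Hadamard basis.
\item The lower bounds concern the class $\mathcal S_M$, and a particular algorithm may enjoy a faster rate. The constants in our upper bounds grow exponentially with the number of iterations.
\end{enumerate}
\end{rem}

\subsection{Spectral Schemes and Fixed Points}

The proof of Proposition~\ref{prop:modulus} works one coordinate at a time and for a bounded number of layers. A different argument handles matrices and limits of iterations.

\begin{thm}[Consistency for general schemes]\label{thm:fixed}
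Fix $M$. Consider the problems that satisfy (A.1)--(A.3) with $L=M$ and one of the following conditions.
\begin{enumerate}[label=(\roman*)]
\item $\mu$ is computed by a scheme of complexity $M$, possibly with spectral layers.
\item $\mu(y,\theta)=\Gamma a(y,\theta)$, where $\Gamma$ is linear with $\norm\Gamma\le M$, and $\theta\mapsto a(y,\theta)$ is an $M\sqrt P$-Lipschitz solution of $a=\psi(a,y,\sqrt P\theta)$. Here $\psi$ is a scheme of complexity $M$ such that, for all $a,\tilde a,y$ and $\theta\in[0,1]$,
\begin{equation}\label{eq:firm}
\norm{\psi(a,y,\sqrt P\theta)-\psi(\tilde a,y,\sqrt P\theta)}^2\le\norm{a-\tilde a}^2-M^{-1}\norm{\Gamma(a-\tilde a)}^2 .
\end{equation}
\end{enumerate}
If $\epsilon\to0$ and $\epsilon\sqrt P\to\infty$, then $\Err(\MC)\to0$ uniformly over these problems.
\end{thm}

\section{Examples}\label{sec:examples}

We return to the three algorithms of \cite[Section~5]{DVFP}, started at $0$. We assume that the number of iterations, the step sizes, $N/P$, $\norm\Phi$ and $\norm{\mu_0}^2/P$ stay bounded as $P\to\infty$. The regularization parameter being varied is $\lambda=\lambda_0+\lambda_1\theta$ with $\lambda_0,\lambda_1\ge0$. Since $\mu(0,\theta)=0$, Assumptions (A.1)--(A.3) hold as soon as $\mu$ is computed by a scheme of bounded complexity.

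\subsection{Nuclear Norm Regularization}
A forward-backward iteration is an affine map of $(x,y)$ followed by a soft-thresholding of singular values. Suppose that $\lambda_1^2(n_1+n_2)=O(P)$, which is the natural scale for matrices of comparable sides. By Proposition~\ref{prop:prox}(ii) and Theorem~\ref{thm:fixed}(i), $\MC$ is consistent for $0<\alpha<1/2$. In matrix completion this holds for every sampling mask.

\subsection{Total-Variation Regularization}
A generalized forward-backward iteration \cite{GFB} for isotropic total variation consists of bounded affine maps, an orthogonal projection on a subspace, and $\ST_{1,2}$ on $N$ blocks. For bounded $\lambda_1$ the problem belongs to some $\mathcal S_M$. Hence $\MC$ is consistent for $0<\alpha<1$. With the step $2\sigma/P^{0.3}$ of \cite{DVFP}, its error is at most $P^{-1/6+o(1)}$.

\subsection{Weighted $\ell_1$-analysis Wavelet Regularization}
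A primal-dual iteration \cite{CP} consists of affine maps and of the map $u\mapsto u-\ST(u,\lambda)$. Suppose that the number of scales, the norm of the wavelet operator and $\lambda_1$ are bounded. Then the conclusions of the previous example hold for the derivative with respect to the parameter of each scale.

\subsection{Exact Minimizers}
Let $x(y,\theta)$ minimize $\frac12\norm{y-\Phi x}^2+\lambda G(x)$, where $G$ is the $\ell_1$, $\ell_1$-$\ell_2$ or nuclear norm and $\lambda_1$ is scaled as above. It is a fixed point of $x\mapsto\Prox_{\nu\lambda G}(x-\nu\Phi^*(\Phi x-y))$. For a fixed $0<\nu\le\norm\Phi^{-2}$, condition \eqref{eq:firm} holds with $\Gamma=\Phi$, because
\[
\norm{(\Id-\nu\Phi^*\Phi)d}^2\le\norm d^2-\nu\norm{\Phi d}^2 .
\]
The prediction $\mu$ is non-expansive in $y$ and vanishes at $y=0$. So Theorem~\ref{thm:fixed}(ii) applies whenever the path $\theta\mapsto x(y,\theta)$ is $O(\sqrt P)$-Lipschitz. This holds if $\Phi^*\Phi\succeq c\,\Id$ for a fixed $c>0$, since the iteration is then a strict contraction. Theorem~\ref{thm:lasso} shows that the condition on the path cannot be removed.

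\section{Conclusion}

For algorithms built from linear operators and block soft-thresholdings, a step $C\sigma/P^\alpha$ makes the Monte-Carlo SUGAR consistent for all $0<\alpha<1$. It gives the best possible exponent for $1/4\le\alpha\le2/3$. This justifies the empirical rule of \cite{DVFP}. The guarantee comes from the structure of the algorithms, since it fails for general Lipschitz estimators.

For spectral schemes and fixed points, we have proved consistency only for $\alpha<1/2$ and without a rate. A dimension-free matrix version of the Bourdaud--Meyer theorem would extend Theorem~\ref{thm:main} to spectral schemes. It would also be useful to know which algorithms admit constants that grow slowly with the number of iterations.

\appendix

\section{Proofs of Section~\ref{sec:general}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The strategy is to approximate $f$ by a difference quotient in $\theta$, which is Lipschitz in $y$. Constants depend only on $L$. For $0<t\le1$, write $f=F_t+r_t$ with
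\[
F_t(y,\theta)=A^*\!A\,\frac{\mu(y,\theta+t)-\mu(y,\theta)}t=\frac1t\int_0^tf(y,\theta+s)\,ds .
\]
Then $\norm f,\norm{F_t}\le L\sqrt P$, and $F_t$ is $2L/t$-Lipschitz in $y$. For $1\le v\le2$,
\begin{equation}\label{eq:split}
\sup_y\norm{r_t(y,\cdot)}_{L^2(0,1)}\le\sqrt P\,\omega_2(t),\qquad
\nrm{\partial_1F_t(\mu_0+vW)}\le\sqrt P\,\omega_1(t)/t .
\end{equation}
By Fubini's theorem, $R'=2\EE\dotp{f(Y)}{\mu(Y)-\mu_0}$ for almost every $\theta$.

\medskip\noindent\emph{1) Concentration.}
Let $m(w,\theta)$ be $(L+1)$-Lipschitz in $w$ with $\norm{m(0,\theta)}\le L\sqrt P$. For $1\le v\le2$, the variable $X=\dotp{f(\mu_0+vW)}{m(W)}$ satisfies
\begin{equation}\label{eq:conc}
\nrm{X-\EE X}\le C\big(P\omega_2(\tau)+\sqrt P/\tau\big).
\end{equation}
Indeed, $\EE\sup_\theta\norm{m(W,\theta)}^2\le CP$, so $r_\tau$ contributes at most $CP\omega_2(\tau)$. The gradient of $w\mapsto\dotp{F_\tau(\mu_0+vw)}{m(w)}$ has norm at most $C(\norm{m(w)}/\tau+\sqrt P)$, and the Gaussian Poincar\'e inequality gives the other term.

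\medskip\noindent\emph{2) The Monte-Carlo estimator.}
For $0\le u\le\epsilon$ put
\[
v_u=\sqrt{1+u^2},\quad W_u=\frac{W+u\Delta}{v_u},\quad\Delta_u=\frac{\Delta-uW}{v_u},\quad Y_u=Y+u\Delta=\mu_0+v_uW_u .
\]
The vectors $W_u$ and $\Delta_u$ are independent standard Gaussians, and $\Delta=(uW_u+\Delta_u)/v_u$. With $X_u(f)=\dotp{f(Y_u)}{\Delta_u}/v_u$, we obtain
\begin{equation}\label{eq:decmc}
\tfrac12\MC=\dotp{f(Y)}{\mu(Y)-Y}+\frac{\dotp{f(Y_\epsilon)}{W_\epsilon}}{v_\epsilon}+\frac{X_\epsilon(f)-X_0(f)}\epsilon .
\end{equation}
The first two terms concentrate by \eqref{eq:conc}. The sum of their means differs from $R'/2$ by
\[
\EE\dotp{v_\epsilon^{-1}f(\mu_0+v_\epsilon W)-f(\mu_0+W)}{W}.
\]
Splitting $f=F_\tau+r_\tau$ and using $v_\epsilon-1\le\epsilon^2$ bounds its $L^2(0,1)$ norm by $CP(\omega_2(\tau)+\epsilon^2/\tau)$.

In the last term of \eqref{eq:decmc} we use $f=F_\epsilon+r_\epsilon$. By independence and \eqref{eq:split}, $\nrm{X_u(r_\epsilon)}\le\sqrt P\omega_2(\epsilon)$. The function $u\mapsto X_u(F_\epsilon)$ is Lipschitz. Write $F=F_\epsilon(Y_u)$ and $J=\partial_1F_\epsilon(Y_u)$, which exists almost surely for each $u$. Since the derivative of $\Delta_u/v_u$ is $-(W_u+u\Delta_u)/v_u^3$,
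\[
v_u^2\frac{d}{du}X_u(F_\epsilon)=\big[\dotp{J\Delta_u}{\Delta_u}-\tr J\big]+\big[\tr J-\dotp F{W_u}/v_u\big]+u\dotp{JW_u-F/v_u}{\Delta_u}.
\]
Conditionally on $W_u$, the first bracket has second moment at most $2\norm J_F^2$. By \eqref{eq:sos}, the second bracket has second moment at most $\EE\norm F^2+\EE\norm J_F^2$. The last term has second moment at most $CP$, because $u\norm J\le2L$. Integrating in $u$ and using \eqref{eq:split},
\[
\epsilon^{-1}\nrm{X_\epsilon(f)-X_0(f)}\le C\sqrt P\,\big(1+\omega(\epsilon)/\epsilon\big).
\]
This proves the bound on $\Err(\MC)$.

\medskip\noindent\emph{3) The deterministic estimator.}
We use the Gaussian shift formula
\begin{equation}\label{eq:shift}
\EE\,\Psi(W+ue_i)=\EE\big[\Psi(W)e^{uW_i-u^2/2}\big].
\end{equation}
Let $q_i=(e^{\epsilon W_i-\epsilon^2/2}-1)/\epsilon-W_i$. Then
\begin{gather*}
\tfrac12\FD=\dotp{f(Y)}{\mu(Y)-\mu_0}+\dotp{f(Y)}q+\Xi(f),\\
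\text{where}\quad\Xi(f)=\frac1\epsilon\sum_i\big(f_i(Y+\epsilon e_i)-e^{\epsilon W_i-\epsilon^2/2}f_i(Y)\big).
\end{gather*}
Since $\EE q_i^2=(e^{\epsilon^2}-1-\epsilon^2)/\epsilon^2\le\epsilon^2$, the second term has root mean square at most $L\epsilon P$. By \eqref{eq:shift}, $\EE\,\Xi(f)=0$. This proves the bound on the bias. The first term concentrates by \eqref{eq:conc}. It remains to bound $\Xi(F)$ and $\Xi(r)$, where now $F=F_t$, $r=r_t$ and $t=\epsilon/\sqrt P$.

By the Cauchy--Schwarz inequality and \eqref{eq:shift},
\begin{align*}
\EE\Big(\sum_ir_i(Y+\epsilon e_i)\Big)^2&\le\sum_i\EE\Big[\Big(\sum_ke^{\epsilon W_k}\Big)e^{-\epsilon W_i}r_i(Y+\epsilon e_i)^2\Big]\\
&\le e^{\epsilon^2/2}\,\EE\Big[\norm{r(Y)}^2\sum_ke^{\epsilon W_k}\Big].
\end{align*}
The square of the other sum in $\Xi(r)$ is at most $\norm{r(Y)}^2\sum_ie^{2\epsilon W_i}$. Integrating in $\theta$ first, \eqref{eq:split} gives $\nrm{\Xi(r)}\le CP\omega_2(t)/\epsilon$.

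For $0\le u\le\epsilon$, define the vector field $H^u$ by
\[
H_i^u(w)=F_i(\mu_0+w+ue_i)\exp\big((\epsilon-u)w_i-(\epsilon-u)^2/2\big).
\]
Direct differentiation gives $\partial H_i^u/\partial u=\partial H_i^u/\partial w_i-w_iH_i^u$. Hence
\[
\Xi(F)=\frac1\epsilon\int_0^\epsilon\big(\dv H^u(W)-\dotp W{H^u(W)}\big)du .
\]
By \eqref{eq:sos} and \eqref{eq:shift},
\[
\EE\,\Xi(F)^2\le C\sum_i\EE\big[\big(F_i(Y)^2+\norm{\nabla F_i(Y)}^2\big)e^{2\epsilon|W_i|}\big].
\]
On $\{\epsilon|W_i|\le1\}$ the exponential is bounded. On the complement we use $F_i^2+\norm{\nabla F_i}^2\le CP/\epsilon^2$ and $1\le\epsilon^4W_i^4$, so these events contribute at most $C\epsilon^2P^2$ in total. Therefore
\[
\nrm{\Xi(F)}\le C\big(\sqrt P+P\omega_1(t)/\epsilon+\epsilon P\big),
\]
which completes the proof.
\end{proof}

Our lower bounds over all estimators use Le Cam's two-point argument; see \cite{Tsybakov}. If $\norm{\mu_0-\tilde\mu_0}\le D$, then for any metric $d$ and any targets $g,\tilde g$,
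\begin{equation}\label{eq:lecam}
\EE_{\mu_0}d(\hat g,g)+\EE_{\tilde\mu_0}d(\hat g,\tilde g)\ge2\,\mathsf N(-D/2)\,d(g,\tilde g),
\end{equation}
where $\mathsf N$ is the standard normal distribution function. To see this, integrate the triangle inequality against the minimum of the two densities.

\begin{proof}[Proof of Theorem~\ref{thm:lasso}]
\emph{1) Construction.}
Let $m$ be a large integer constant, to be fixed below, and put $\rho=\sqrt P$, $n=\lfloor\rho/m\rfloor$ and $\delta=\pi/(2n)$. Let $\Pi$ be the regular polygon with vertices $(\cos k\delta,\sin k\delta)$, and set
\[
\mathcal K=\Pi+[-e_2,e_2]\subset\RR^2,\qquad\mathcal C=\rho\mathcal K\times[-1,1]^{P-2}.
\]
The symmetric polygon $\mathcal K$ has at most $4n+2$ edges and lies between the discs of radii $1/2$ and $2$. So $\rho\mathcal K=\{u:\norm{\Phi_0^*u}_\infty\le1\}$, where $\Phi_0$ has at most $2n+1$ columns, each of norm at most $2/\rho$. Take $\Phi=\Phi_0\oplus\Id_{P-2}$. It is surjective, and for large $P$ it has norm $1$ and at most $2P$ columns.

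With $\lambda=1+\theta$, lasso duality gives $\mu(y,\theta)=y-\Proj_{\lambda\mathcal C}(y)$. The set $\mathcal C$ lies in the ball of radius $\sqrt{5P}$, so (A.1) and (A.2) hold. Let $\lambda u$ and $\lambda'u'$ be the projections of $y$ on $\lambda\mathcal C$ and $\lambda'\mathcal C$. Monotonicity of the normal cone gives $\dotp{\lambda u-\lambda'u'}{u-u'}\le0$, whence
\begin{equation}\label{eq:projlip}
\norm{\lambda u-\lambda'u'}\le|\lambda-\lambda'|\norm{u'} .
\end{equation}
This proves (A.3). Let $\mathcal M$ consist of the vectors $(4\rho+s)(e_1+e_2)$ for $s=0,1,\dots,200m$, and denote the corresponding risks by $R_s$. The last $P-2$ coordinates contribute equally to all the $R_s$. From now on, $Y$ and $W$ denote only the first two coordinates.

\medskip\noindent\emph{2) Vertices and edges.}
Fix $\lambda\in(1,2)$. The point $z=Y/(\lambda\rho)-e_2$ has mean $(t,t-1)$, where $t=(4+s/\rho)/\lambda\in[2,5]$. This mean has norm greater than $2$. Its polar angle $\phi$ lies in $[\arctan\frac12,\pi/4]$, and $d\phi/dt\ge1/41$. As the real variable $s$ runs over $[0,200m]$, the angle thus covers an interval of length at least $200m/(82\rho)\ge\delta$. It therefore passes through the angle of a vertex of $\Pi$, and through the angle of the midpoint of an edge.

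In the first case, the open disc of radius $\sin(\delta/2)\ge m/(2\rho)$ around the mean projects on that vertex. In the second case, it projects into the interior of that edge. Rounding $s$ to an integer moves the mean by at most $1/\rho$. Hence there are integers $s,s'\in[0,200m]$ such that, on the event $\mathcal G=\{\norm W<m/2-1\}$, a neighborhood of $z$ projects on a vertex under $s$, and into an edge under $s'$.

\medskip\noindent\emph{3) Separation of the gradients.}
Let $p=\Proj_{\mathcal K}(Y/(\lambda\rho))$, so that the loss is $\norm{W-\lambda\rho p}^2$. On $\mathcal G$, the normal $z-\Proj_\Pi z$ has a positive second coordinate, so $p=e_2+\Proj_\Pi z$. The derivative of $\lambda\rho p$ with respect to $\lambda$ is $\rho p$ in the vertex case. In the edge case it is $\rho\dotp p\nu\nu$, where $\nu$ is the unit normal of the edge. On $\mathcal G$, the derivative of the loss is therefore
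\[
2\lambda P\norm p^2+O(m\rho)\ \text{ under }s,\qquad 2\lambda P\dotp p\nu^2+O(m\rho)\ \text{ under }s'.
\]
Let $\phi_0$ be the angle at $s=0$ and $\nu_0=(\cos\phi_0,\sin\phi_0)$. As $P\to\infty$ with $m$ fixed, we have $p=e_2+\nu_0+o(1)$ and $\nu=\nu_0+o(1)$, uniformly on $\mathcal G$ and in $\lambda$. Moreover
\[
\norm{e_2+\nu_0}^2-\dotp{e_2+\nu_0}{\nu_0}^2=\cos^2\phi_0\ge\tfrac12 .
\]
By \eqref{eq:projlip}, applied to $\rho\mathcal K$, the derivative of the loss never exceeds $16P+4\rho\norm W$ in absolute value. Fix $m$ so that the complement of $\mathcal G$ has sufficiently small probability. Then, for large $P$ and almost every $\lambda$, we have $R_s'-R_{s'}'\ge P/2$.

The diameter and the cardinality of $\mathcal M$ are absolute constants. By \eqref{eq:lecam}, the sum over $\mathcal M$ of $\EE\min\{1,|\hat g(\theta)-R'(\theta)|/P\}$ is at least a positive absolute constant, for almost every $\theta$. Integrating in $\theta$ gives the claim.
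\end{proof}

\section{Regularity of the Absolute Value}

In this appendix, curves belong to $H^1([0,1];\mathcal H)$ for a separable Hilbert space $\mathcal H$, and $\norm\cdot_2$ is the $L^2$ norm in the variable of the curve. Let $E_j$ denote averaging over the dyadic intervals of length $2^{-j}$. Put
\[
\Omega_j(u)=\norm{u'-E_ju'}_2,\qquad[u]_\beta=\norm{u'}_2+\sup_{j\ge0}2^{j\beta}\Omega_j(u).
\]
Extend $u'$ by zero to $\RR$. A step function $g$ of mesh $2^{-i}$ satisfies $\norm{g(\cdot+t)-g}_2\le2(2^it)^{1/2}\norm g_2$. Applying this to $E_0u'$ and to each $(E_i-E_{i-1})u'$ gives, for all $j$ and $t>0$,
\begin{equation}\label{eq:transl}
\norm{u'(\cdot+t)-u'}_2\le2\Omega_j(u)+2\sqrt t\Big(\norm{u'}_2+\sum_{i=1}^j2^{i/2}\Omega_{i-1}(u)\Big).
\end{equation}
For $0<\beta<1/2$ and $t\le1$, the choice $2^{-j}\asymp t$ bounds the right-hand side by $C_\beta t^\beta[u]_\beta$.

The first lemma is a dyadic, vector-valued form of the theorem of \cite{BM,Oswald}. We include a proof.

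\begin{lem}\label{lem:bm}
Let $\mathcal H$ be an $L^2$ space and $0<\beta<1/2$. Then $[\,|u|\,]_\beta\le C_\beta[u]_\beta$, where $C_\beta$ depends only on $\beta$.
\end{lem}

\begin{proof}
Suppose first that $u$ is scalar. For a closed dyadic interval $I$, let $m_I$ be the mean of $u'$ on $I$, and let $V_I=\int_I(u'-m_I)^2$. Let $S_j$ be the sum of $|I|m_I^2$ over the intervals of length $2^{-j}$ that contain a zero of $u$. On these intervals $\int_I(|u|')^2\le V_I+|I|m_I^2$, and on the others $|u|=\pm u$. Hence
\begin{equation}\label{eq:bm1}
\Omega_j(|u|)^2\le\Omega_j(u)^2+S_j,\qquad S_j\le\norm{u'}_2^2 .
\end{equation}
Let $d$ be the distance between the extreme zeros of $u$ in $I$. The integral of $u'$ between them vanishes, so the Cauchy--Schwarz inequality gives $m_I^2d\le V_I$. The dyadic intervals $J\subset I$ of length $2^{-k}|I|$ that contain a zero have total length at most $d+2^{1-k}|I|$. Also $m_J^2\le2m_I^2+2(m_J-m_I)^2$ and $\sum_J|J|(m_J-m_I)^2\le V_I$. Therefore
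\begin{equation}\label{eq:bm2}
S_{j+k}\le4\cdot2^{-k}S_j+4\,\Omega_j(u)^2 .
\end{equation}
For a curve in an $L^2$ space, almost every coordinate is a scalar $H^1$ function. Integrating over the coordinates preserves \eqref{eq:bm1} and \eqref{eq:bm2}. Choose $k$ such that $4\cdot2^{-k(1-2\beta)}\le1/2$. By induction, $2^{2j\beta}S_j\le8\cdot2^{2k\beta}[u]_\beta^2$ for all $j$. Together with \eqref{eq:bm1} and $\norm{|u|'}_2\le\norm{u'}_2$, this proves the lemma.
\end{proof}

We write $T'(a;b)$ for the one-sided derivative of $T$ at $a$ in the direction $b$. Both absolute values are $1$-Lipschitz and have such derivatives everywhere. In the spectral case, let $U$ have eigenvalues $x_i$. In an eigenbasis of $U$ (see \cite{SunSun}),
\begin{equation}\label{eq:dirder}
T'(U;B)_{ij}=\frac{x_i+x_j}{|x_i|+|x_j|}B_{ij}\quad\text{if }(x_i,x_j)\ne(0,0),
\end{equation}
and the block of $T'(U;B)$ on $\ker U$ is the absolute value of the same block of $B$. The chain rule holds for directional derivatives of Lipschitz maps. So for any scheme $T$ and any curve $u$, we have $(T\circ u)'=T'(u;u')$ almost everywhere. Moreover $b\mapsto T'(a;b)$ is Lipschitz with the constant of $T$.

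\begin{lem}\label{lem:line}
Let $T$ be the pointwise or the spectral absolute value. For every $\delta>0$ there is $C_\delta$, depending only on $\delta$, such that for all $a,b\in\mathcal H$ and $w\in L^2([0,1];\mathcal H)$,
\[
\int_0^1\norm{T'(a+tb+w(t);b)-T'(a+tb;b)}^2dt\le\delta\norm b^2+C_\delta\norm w_2^2 .
\]
\end{lem}

\begin{proof}
In the pointwise case it suffices to treat scalars. The integrand is at most $4b^2$, and it vanishes unless $|a+tb|\le|w(t)|$. The set where $|a+tb|<\delta|b|/8$ has length at most $\delta/4$. Outside this set, the integrand vanishes unless $|b|\le8|w(t)|/\delta$. The claim follows.

In the spectral case we write $B=b$, and we smooth $T'$ at a different scale for each part of the spectrum of $B$. We denote by $s_j$ the decreasing singular values, and by $\norm\cdot_\op$ and $\norm\cdot_*$ the operator and nuclear norms.

\medskip\noindent\emph{1) Decomposition.}
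Fix $K\ge4$, and let $\eta_k=K^{k+\zeta}$ for $k\in\mathbb Z$, where $\zeta\in[0,1]$. Let $B_k$ be the part of $B$ whose eigenvalues have modulus in $[\eta_k,\eta_{k+1})$. Define $B_{\ge k}$, $B_{>k}$ and $B_{<k}$ by summation. The quantity
\[
\Sigma=\sum_k\eta_k\norm{B_{\ge k}}_*=\sum_js_j(B)\sum_{k:\,\eta_k\le s_j(B)}\eta_k
\]
has mean $\norm B_F^2/\ln K$ over $\zeta\in[0,1]$. We choose $\zeta$ so that $\Sigma\le\norm B_F^2/\ln K$. Define
\begin{align*}
\Pi_k(U)X&=e^{-|U|/\eta_k}Xe^{-|U|/\eta_k},& h(U)&=\sum_k\Pi_k(U)B_k,\\
G_k(U)X&=\int_0^{1/\eta_k}e^{-v|U|}(UX+XU)e^{-v|U|}dv,& g(U)&=\sum_kG_k(U)B_k .
\end{align*}
In an eigenbasis of $U$, the map $G_k(U)$ multiplies the entry $(i,j)$ by the factor in \eqref{eq:dirder} times $1-e^{-(|x_i|+|x_j|)/\eta_k}$. On the kernel block, $g(U)$ vanishes and $h(U)$ agrees with $B$. Hence
\begin{equation}\label{eq:m1}
\norm{T'(U;B)-g(U)}_F\le\norm{h(U)}_F .
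\end{equation}

\noindent\emph{2) Continuity of $g$ and $h$.}
We claim that, for symmetric $U$ and $\tilde U=U+D$,
\begin{equation}\label{eq:m2}
\norm{g(\tilde U)-g(U)}_F+\norm{h(\tilde U)-h(U)}_F\le CK\big(\norm B_F\norm D_F\big)^{1/2}.
\end{equation}
Let $d_j=j^{-1}\sum_{i\le j}s_i(D)$. Hardy's inequality gives $\sum_jd_j^2\le4\norm D_F^2$. The mean of the $j$ largest singular values is a unitarily invariant norm. By Duhamel's formula, this norm of $e^{\mathrm i\xi\tilde U}-e^{\mathrm i\xi U}$ is at most $\min\{2,|\xi|d_j\}\le(2|\xi|d_j)^{1/2}$. The functions $\chi_0(x)=e^{-|x|}$ and $\chi_1(x)=xe^{-|x|}$ are bounded by $1$, and their Fourier transforms are $O((1+\xi^2)^{-1})$. By Fourier inversion,
\[
s_j\big(\chi_l(v\tilde U)-\chi_l(vU)\big)\le C(vd_j)^{1/2},\qquad l=0,1 .
\]
The integrand of $G_k(U)X$ equals $v^{-1}\big(\chi_1(vU)X\chi_0(vU)+\chi_0(vU)X\chi_1(vU)\big)$. We change one factor at a time and use the trace inequality $|\tr(X_1X_2X_3)|\le\sum_js_j(X_1)s_j(X_2)s_j(X_3)$; see \cite{Bhatia}. For every matrix $Z$, this yields
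\[
|\dotp{(G_k(\tilde U)-G_k(U))B_k}{Z}|\le C\sum_j(d_j/\eta_k)^{1/2}s_j(B_k)s_j(Z),
\]
and the same bound for $\Pi_k$. Now $s_j(B_k)\le K\eta_k$, and $s_j(B_k)=0$ unless $\eta_k\le s_j(B)$. The sum over $k$ is thus at most $CK\sum_j(d_js_j(B))^{1/2}s_j(Z)$. The Cauchy--Schwarz inequality gives \eqref{eq:m2}.

\medskip\noindent\emph{3) Smallness of $h$ along the line $U(t)=a+tB$.}
Let $Q_k$ be the derivative at $U(t)$ of the matrix function $\eta_k\arctan(\cdot/\eta_k)$. Since $(1+x^2)^{-1}=\frac12\int e^{-|\xi|}e^{\mathrm i\xi x}d\xi$,
\[
Q_kX=\frac12\int_\RR\int_0^1e^{-|\xi|}e^{\mathrm ir\xi U/\eta_k}Xe^{\mathrm i(1-r)\xi U/\eta_k}dr\,d\xi .
\]
So $Q_k$ does not increase $\norm\cdot_\op$. It is self-adjoint, and in an eigenbasis of $U$ it multiplies the entry $(i,j)$ by a number at least
\[
\big(1+\max\{x_i^2,x_j^2\}/\eta_k^2\big)^{-1}\ge e^{-2(|x_i|+|x_j|)/\eta_k}.
\]
Consequently
\begin{align*}
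\norm{\Pi_kB_k}_F^2\le\dotp{Q_kB_k}{B_k}&=\dotp{Q_kB}{B_k}-\dotp{Q_kB_{<k}}{B_k}-\dotp{B_{>k}}{Q_kB_k}\\
&\le\dotp{Q_kB}{B_k}+\eta_k\norm{B_k}_*+\eta_{k+1}\norm{B_{\ge k+1}}_* .
\end{align*}
The term $\dotp{Q_kB}{B_k}$ is the derivative in $t$ of $\eta_k\dotp{\arctan(U(t)/\eta_k)}{B_k}$, so its integral is at most $\pi\eta_k\norm{B_k}_*$. For the cross terms, $\norm{\sum_{l<k}\Pi_lB_l}_\op\le2\eta_k$ and $\norm{\Pi_kB_k}_*\le\norm{B_k}_*$. Altogether,
\begin{equation}\label{eq:m3}
\int_0^1\norm{h(U(t))}_F^2dt\le(\pi+6)\Sigma\le10\norm B_F^2/\ln K .
\end{equation}
By \eqref{eq:m1}--\eqref{eq:m3}, the integral in the lemma is at most $C\norm B_F^2/\ln K+CK^2\norm B_F\norm w_2$. Take $K$ large and apply Young's inequality.
\end{proof}

We next consider sequences of curves indexed by $P$, possibly along a subsequence, and we omit the index. Call such a sequence $u$ \emph{regular} if $\norm{u'}_2$ is bounded and $\lim_j\limsup_P\Omega_j(u)=0$. Since $\Omega_j$ is non-increasing in $j$, the second condition is equivalent to $\Omega_{j_P}(u)\to0$ for every sequence $j_P\to\infty$.

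\begin{lem}\label{lem:stable}
Let $T$ be a sequence of schemes of bounded complexity. Let $u$ be regular, and let $\tilde u$ be measurable with $\norm{\tilde u-u}_2\to0$. Then
\[
\text{(i)}\ \ \norm{T'(\tilde u;u')-(T\circ u)'}_2\to0,\qquad\text{(ii)}\ \ T\circ u\text{ is regular}.
\]
\end{lem}

\begin{proof}
First, if (i) holds for all such $\tilde u$, then so does (ii). Indeed, take $j_P\to\infty$ and $\tilde u=E_{j_P}u$. The function $T'(\tilde u;E_{j_P}u')$ is a step function of mesh $2^{-j_P}$, and by (i) its distance to $(T\circ u)'$ tends to $0$.

Next, let $T$ be an absolute value. Fix $j$, and let $\bar u$ be the piecewise affine interpolant of $u$ of mesh $2^{-j}$. Then $\bar u'=E_ju'$ and $\norm{u-\bar u}_2\le2^{-j}\Omega_j(u)$. Rescaling Lemma~\ref{lem:line} to each dyadic interval and summing,
\[
\norm{T'(\tilde u;\bar u')-T'(\bar u;\bar u')}_2^2\le\delta\norm{u'}_2^2+C_\delta4^j\norm{\tilde u-\bar u}_2^2 .
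\]
The same holds with $u$ in place of $\tilde u$. Replacing the direction $\bar u'$ by $u'$ costs at most $\Omega_j(u)$. Hence
\[
\limsup_P\norm{T'(\tilde u;u')-T'(u;u')}_2^2\le C\delta+C(1+C_\delta)\limsup_P\Omega_j(u)^2 .
\]
Letting $j\to\infty$ and then $\delta\to0$ proves (i) for an absolute value, hence for a layer.

Finally, suppose that the lemma holds for $T_1$ and $T_2$. We have $(T_2\circ T_1)'(\tilde u;u')=T_2'(T_1\circ\tilde u;T_1'(\tilde u;u'))$. By (i) for $T_1$, the inner direction can be replaced by $(T_1\circ u)'$. We then apply (i) for $T_2$ to the regular sequence $T_1\circ u$ and its perturbation $T_1\circ\tilde u$. Induction on the number of layers concludes the proof.
\end{proof}

\section{Proofs of Section~\ref{sec:scheme}}

\begin{proof}[Proof of Proposition~\ref{prop:prox}]
We have $\ST(u,\lambda)=u+\frac12(|u-\lambda|-|u+\lambda|)$. Apply this odd function to the symmetric matrix $\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$. The upper right block of the result is $X$ with its singular values thresholded. Since $\norm{\lambda\Id}_F=\sqrt{n_1+n_2}\,\lambda$, this proves (ii).

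For $\ST_{1,2}$ it suffices to treat one block $u\in\RR^d$, because direct sums preserve bounds on operator norms. Let $G=(g_0,g)$ be a standard Gaussian vector in $\RR^{1+d}$. Rotating $z$ to a coordinate axis shows that $\EE[|\dotp zG|(GG^*-\Id)]=\sqrt{2/\pi}\,zz^*/\norm z$. Thus
\begin{equation}\label{eq:gauss}
\EE|\dotp ug|=\sqrt{\frac2\pi}\,\norm u,\qquad\EE\big[|\dotp ug+rg_0|\,g_0\,g\big]=\sqrt{\frac2\pi}\,\frac{r\,u}{\sqrt{\norm u^2+r^2}},
\end{equation}
with $0/0=0$. The map $z\mapsto\dotp zG$ is an isometry into $L^2$. The maps $F\mapsto\EE F$ and $F\mapsto\EE[Fg_0g]$ have norm at most $1$, by Bessel's inequality. So both expressions in \eqref{eq:gauss} are pointwise layers.

The function $\varphi(x)=(1-x)_+/\sqrt{4-(1-x)_+^2}$ is convex on $[0,\infty)$, vanishes for $x\ge1$, and satisfies $|\varphi'(0)|<1$. Hence $\varphi(x)=\int(s-x)_+\kappa(ds)$ for a positive measure $\kappa$ on $(0,1]$ of mass less than $1$. The quantity $r=\int(s\norm u-\lambda)_+\kappa(ds)$ is obtained from $(\norm u,\lambda)$ by a pointwise layer on $L^2(\kappa)$. For $u\ne0$ we have $r=\norm u\varphi(\lambda/\norm u)$, so that
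\[
\frac r{\sqrt{\norm u^2+r^2}}=\frac12\Big(1-\frac\lambda{\norm u}\Big)_+ .
\]
With this $r$, the second expression in \eqref{eq:gauss} equals $\ST_{1,2}(u,\lambda)/\sqrt{2\pi}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:modulus}]
Applying Lemma~\ref{lem:bm} to each layer gives $[T\circ u]_\beta\le C[u]_\beta$ for every curve $u$. With $u(\theta)=(y,\sqrt P\theta)$, inequality \eqref{eq:transl} yields $\omega_2(\tau)\le C\tau^\beta$.

To bound $\omega_1$, add a first layer that replaces $\theta$ by $\min\{\theta,1\}$. Fix $v\in[1,2]$ and set
\[
g(s,\theta)=T\big(\mu_0+v(W\cos s+\Delta\sin s),\sqrt P\theta\big),\qquad(s,\theta)\in\RR^2 .
\]
Let $\norm\cdot_\circ$ be the $L^2$ norm over $(W,\Delta)$ and $(s,\theta)\in[0,1]^2$. The process $g$ is stationary in $s$, and $\partial_sg(0,\theta)=v\,\partial_1\mu(\mu_0+vW,\theta)\Delta$. Since $\EE\norm{J\Delta}^2=\norm J_F^2$, it suffices to prove
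\begin{equation}\label{eq:mixed}
\norm{\partial_sg(s,\theta+\tau)-\partial_sg(s,\theta)}_\circ\le C\tau^\beta\sqrt P .
\end{equation}
Along any line with direction $e\in\{(1,0),(1,1),(1,-1)\}$, the argument of $T$ has first and second derivatives bounded by $C(\norm W+\norm\Delta+\sqrt P)$. Apply the bound on $[T\circ u]_\beta$ and \eqref{eq:transl} on segments of fixed length, and integrate over parallel lines and over $(W,\Delta)$. This gives two estimates, which remain valid after a bounded translation of the square.
\begin{itemize}
\item Replacing $\partial_sg$ by $(g(s+\tau,\theta)-g(s,\theta))/\tau$ costs at most $C\tau^\beta\sqrt P$.
\item The second difference $g(p+\tau e/2)+g(p-\tau e/2)-2g(p)$, as a function of $p$, has norm at most $C\tau^{1+\beta}\sqrt P$.
\end{itemize}
By the first estimate, we can replace the function in \eqref{eq:mixed} by
\[
\tau^{-1}\big[g(s+\tau,\theta+\tau)+g(s,\theta)-g(s+\tau,\theta)-g(s,\theta+\tau)\big].
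\]
The bracket is the second difference in the direction $(1,1)$ minus the one in the direction $(1,-1)$, both taken at $p=(s+\tau/2,\theta+\tau/2)$. The second estimate now gives \eqref{eq:mixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{1) Upper bounds.}
Insert Proposition~\ref{prop:modulus} in Theorem~\ref{thm:general}, with $\tau^{1+\beta}=\epsilon^2+P^{-1/2}$ and $\tau^{1+\beta}=P^{-1/2}$ respectively. For large $P$,
\begin{align*}
\Err(\MC)&\le C\big((\epsilon^2+P^{-1/2})^{\beta/(1+\beta)}+\epsilon^{\beta-1}P^{-1/2}\big),\\
\Err(\FD)&\le C\big(P^{-\beta/(2+2\beta)}+\epsilon+\epsilon^{\beta-1}P^{-\beta/2}\big).
\end{align*}
Here $\beta<1/2$ is arbitrary, and $\min\{\alpha,1/4-\alpha/2\}\le1/6$. This gives the upper bounds in \eqref{eq:mc} and \eqref{eq:fd}.

In the remaining steps, $A=\Id$ and $P$ is large. Each example satisfies (A.1)--(A.3) with an absolute constant, and it has bounded complexity by Proposition~\ref{prop:prox}.

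\medskip\noindent\emph{2) The minimax bound.}
For an integer $n\ge1$, let $\Lambda_n(\theta)$ be the Euclidean norm of the vector with entries
\[
\sqrt{\frac Pn}\Big(\frac1{2n}-\Big|\theta-\frac{k-1/2}n\Big|\Big)_+,\qquad k=1,\dots,n .
\]
This is a pointwise scheme in $\sqrt P\theta$ whose complexity does not depend on $n$ or $P$. At most one entry is non-zero. So, almost everywhere on $[0,1]$,
\[
0\le\Lambda_n\le\frac{\sqrt P}{2n^{3/2}},\qquad|\Lambda_n'|=\sqrt{P/n}.
\]
Take $n=\lceil P^{1/3}\rceil$, $\mu(y,\theta)=(y_2+\Lambda_n(\theta))_+e_1$ and $\mu_0^\pm=\sqrt Pe_1\pm e_2$. Then $\Lambda_n\le1/2$, and the two risks satisfy
\[
R_\pm'=-2\Lambda_n'\big(\sqrt P\,\mathsf N(\Lambda_n\pm1)+O(1)\big).
\]
Thus $|R_+'-R_-'|\ge cP/\sqrt n$ almost everywhere, while $\norm{\mu_0^+-\mu_0^-}=2$. Inequality \eqref{eq:lecam} for the $L^2(0,1)$ distance gives \eqref{eq:minimax}.

If $\Lambda_n$ is replaced by $\sqrt P(\theta-\theta_0)$, the same computation gives $|R_+'(\theta_0)-R_-'(\theta_0)|\ge cP$. This proves the first item of Remark~\ref{rem:scope}.

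\medskip\noindent\emph{3) Large steps for $\MC$.}
Let $\alpha<1/4$, so that $\epsilon^2\sqrt P\to\infty$. Take $\mu_0=0$, $n=\lceil(4/\epsilon^2)^{2/3}\rceil$ and, with a single block,
\[
\mu(y,\theta)=\ST_{1,2}\big(y,\sqrt P(1+\epsilon^2/8)+\Lambda_n(\theta)\big).
\]
The threshold lies between $\sqrt P(1+\epsilon^2/8)$ and $\sqrt P(1+\epsilon^2/4)$. The norms of $Y$ and $Y_\epsilon=Y+\epsilon\Delta$ are $\sqrt P$ and $\sqrt{P(1+\epsilon^2)}$ up to terms bounded in probability, and $\sqrt{1+\epsilon^2}\ge1+\epsilon^2/3$. So, with probability tending to one, the threshold lies between $\norm Y$ and $\norm{Y_\epsilon}$ for all $\theta$. On this event,
\[
\MC=-2\Lambda_n'\frac{\dotp{Y_\epsilon}\Delta}{\epsilon\norm{Y_\epsilon}}=-2\Lambda_n'\sqrt P\,(1+o_{\mathbb P}(1)).
\]
On the other hand, $|R'|\le2|\Lambda_n'|\,\EE(\norm W-\sqrt P)_+\le C|\Lambda_n'|$. Hence $\Err(\MC)\ge c/\sqrt n\ge c'\epsilon^{2/3}$.

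\medskip\noindent\emph{4) Small steps for $\MC$, and large steps for $\FD$.}
Take $\mu_0=0$ and $\mu_i(y,\theta)=(y_i+\theta)_+$. Then $\frac12\MC$ is the sum of the i.i.d.\ variables $\theta\ind{W_i+\theta>0}+\xi_i$, where
\[
\xi_i=\epsilon^{-1}\Delta_i\big(\ind{W_i+\epsilon\Delta_i+\theta>0}-\ind{W_i+\theta>0}\big).
\]
Conditioning on $\Delta_i$ gives $0\le\EE\xi_i\le1$ and $\EE\xi_i^2\ge c/\epsilon$, uniformly in $\theta$. The variance of the sum is thus at least $c'P/\epsilon$, and $\Err(\MC)\ge c''(\epsilon P)^{-1/2}$.

For the same problem,
\[
\EE\,\FD-R'=2P\Big(\frac{\mathsf N(\theta+\epsilon)-\mathsf N(\theta)}\epsilon-\mathsf N'(\theta)\Big).
\]
Since $\mathsf N''\le-c$ on $[1/2,2]$, we get $\Err(\FD)\ge c'\epsilon$.

\medskip\noindent\emph{5) Small steps for $\FD$.}
Let $p$ be the largest power of two not exceeding $P$. Let $H_2,\dots,H_p$ be the non-constant columns of the orthogonal Sylvester--Hadamard matrix of order $p$, padded with zeros. Each has $p/2$ entries equal to $p^{-1/2}$ and $p/2$ entries equal to $-p^{-1/2}$. Take $\mu_0=0$ and $\mu(y,\theta)=\sum_k(\dotp{H_k}y+\theta)_+H_k$. With $Z_k=\dotp{H_k}W$, almost surely
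\[
\tfrac12\FD=\sum_{k=2}^p\Big(\theta\ind{Z_k+\theta>0}+\frac{\sqrt p}{2\epsilon}\ind{|Z_k+\theta|<\epsilon/\sqrt p}\Big).
\]
The terms are i.i.d., with bounded mean and with second moment at least $c\sqrt p/\epsilon$. Hence $\Err(\FD)\ge c'\epsilon^{-1/2}P^{-1/4}$.

Steps 2--5 match the upper bounds. Steps 4 and 5 also show that the two suprema do not tend to $0$ for $\alpha\ge1$ and $\alpha\ge1/2$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Take $\tau=(\epsilon^2+P^{-1/2})^{1/2}$ in Theorem~\ref{thm:general}. Since $\omega\le4M$, it suffices to show that $\omega_2(\tau)\to0$ along any sequence of problems. By \eqref{eq:transl}, this follows from the next claim: for any choice of points $y=y_P$, every subsequence of the curves $\mu(y,\cdot)/\sqrt P$ has a regular subsequence.

Replacing a scheme $T$ by $T(\sqrt P\,\cdot)/\sqrt P$ changes only its offsets. So we may divide all vectors by $\sqrt P$, and the input curve becomes $(y,\theta)$. It is affine, hence regular. In case (i), the claim is then Lemma~\ref{lem:stable}(ii).

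In case (ii), $\norm{a'}_2\le M$. We separate $a'$ into a regular part and a rapidly oscillating part. Pass to a subsequence along which $\Omega_j(a)\to\ell_j$ for every $j$, and let $\ell=\lim_j\ell_j$. Choose $j_P\to\infty$ slowly enough that $\Omega_{j_P}(a)\to\ell$. Let $\bar a$ be the piecewise affine interpolant of $a$ of mesh $2^{-j_P}$. Then $\norm{a-\bar a}_2\to0$. By orthogonality, for fixed $j$ and large $P$,
\[
\Omega_j(\bar a)^2=\Omega_j(a)^2-\Omega_{j_P}(a)^2\longrightarrow\ell_j^2-\ell^2 ,
\]
so $\bar a$ is regular.

Put $w=a'-\bar a'=(\Id-E_{j_P})a'$, $u=(\bar a,y,\theta)$ and $\tilde u=(a,y,\theta)$. The two parts of Lemma~\ref{lem:stable} give
\begin{equation}\label{eq:f1}
\norm{(\Id-E_{j_P})\psi'(\tilde u;u')}_2\to0 .
\end{equation}
The fixed point equation gives $a'=\psi'(\tilde u;\tilde u')$. The directions $\tilde u'$ and $u'$ differ only in their first component, by $w$. Applying \eqref{eq:firm} to difference quotients in these two directions yields
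\begin{equation}\label{eq:f2}
\norm{a'-\psi'(\tilde u;u')}_2^2\le\norm w_2^2-M^{-1}\norm{\Gamma w}_2^2 .
\end{equation}
Now apply the orthogonal projector $\Id-E_{j_P}$ to $a'-\psi'(\tilde u;u')$. By \eqref{eq:f1} and \eqref{eq:f2},
\[
\norm w_2^2\le\norm w_2^2-M^{-1}\norm{\Gamma w}_2^2+o(1).
\]
Hence $\norm{\Gamma w}_2\to0$. Since $\Gamma\bar a$ is regular and $(\Gamma a)'=(\Gamma\bar a)'+\Gamma w$, the sequence $\mu=\Gamma a$ is regular. This proves the claim.
\end{proof}

\end{document}
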